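\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\B{\mathcal{B}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\RR{\mathcal{R}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\dd{\,{\rm d}}
\def\ddt{\frac{{\rm d}}{{\rm d}t}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Displacement-dependent damping of arbitrary growth]
{The 3-dimensional wave equation with displacement-dependent damping of arbitrary polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35B41, 37L30; Secondary: 35L71, 35B65.}
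\keywords{Supercritical damping, reaction-telegraph equation, exponential attractor, fractal dimension.}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for
$$u_{tt}+\sigma(u)u_t-\Delta u+f(u)=g$$
in a bounded domain of $\R^3$. The coefficient $\sigma$ behaves like $(1+|u|)^r$, with $r\geq0$ arbitrary, and $f$ is dissipative, of growth $p<\max\{r+3,(4r+7)/3\}$. Both nonlinear terms may therefore be energy-supercritical.

We prove well-posedness and construct a global attractor and an exponential attractor. Attraction and finite fractal dimension hold in the energy norm, and both sets are bounded in $H^{1+\delta}\times H^\delta$ for some $\delta>0$. The gain of regularity comes from a hole-filling argument on time increments.
\end{abstract}

\maketitle

\section{Introduction}
Given a smooth bounded domain $\Omega\subset\R^3$ and $g\in L^2(\Omega)$, we study the long-time behavior of
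\begin{equation}\label{EQ}
u_{tt}+\sigma(u)u_t-\Delta u+f(u)=g,\qquad u|_{\partial\Omega}=0,
\end{equation}
where the friction coefficient $\sigma>0$ depends on the displacement. Such equations arise when Fourier's law is replaced by Cattaneo's in a reaction-diffusion model (see e.g.\ \cite{CP}). Indeed, eliminating the flux $j$ from $u_t+\operatorname{div}j+\varphi(u)=g$ and $\tau j_t+j+\nabla u=0$ gives the \emph{reaction-telegraph equation}
\begin{equation}\label{RT}
\tau u_{tt}+\big(1+\tau\varphi'(u)\big)u_t-\Delta u+\varphi(u)=g .
\end{equation}

In one and two dimensions, \eqref{EQ} has regular finite-dimensional attractors \cite{GP,PZ2}. In three dimensions, for $\sigma$ at most quadratic and $f$ at most cubic, Pata and Zelik \cite{PZ3} obtained finite-dimensional global and exponential attractors, but only in a topology weaker than that of the energy space $H^1_0\times L^2$. The problem in the energy topology has since been treated under growth restrictions. Khanmamedov \cite{K} found a strong, regular attractor under further conditions on $\sigma$. The closest work to ours is by Liu, Meng and Zhang \cite{LMZ}. For $\sigma$ of order $r$ and $f$ of order $p$, their range is\footnote{We quote the first version of \cite{LMZ}. A later version also considers degenerate damping.}
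\begin{equation}\label{oldrange}
r\leq4,\qquad p\leq\min\{r+3,\,7-r\}.
\end{equation}
In this range they obtain well-posedness and a global attractor in the energy space, and state its boundedness in $H^2\times H^1_0$. For \eqref{RT} with $\varphi$ a polynomial of odd degree, \eqref{oldrange} stops at the cubic.

We solve the problem for \emph{every} $r$, with a range of $p$ that increases without bound with $r$. For $r>2$ the damping is supercritical with respect to the energy scaling, and no $H^2\times H^1_0$ estimate is at our disposal. In fact, when $f=g=0$, \eqref{EQ} is the time derivative of the wave equation with monotone damping. Such an estimate would then lie one full derivative above the theory of Lions and Strauss \cite{LS}; see \cite{WY} on this question.

We show instead that the energy regularity improves by a small power. Let $G'=\sqrt\sigma$. The derivative $u_t$ dissipates at the rate $\int|\partial_tG(u)|^2$. A difference quotient with step $h$ dissipates at the analogous discrete rate, plus a defect in the Cauchy--Schwarz inequality. Up to lower-order terms, only this defect feeds the time scales shorter than $h$. When $h$ is halved, the defect shrinks by a fixed factor, except for an error paid by the dissipation at that very scale. The hole-filling device of Widman \cite{W} then gives a power law.

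Section 2 provides a criterion for exponential attractors involving two metrics, and Section 3 sets up the assumptions and the phase space. Section 4 presents the results: well-posedness and dissipativity (Theorem \ref{thm:wp}), exponential attraction to a more regular set (Theorem \ref{thm:reg}), and the existence of finite-dimensional attractors (Theorem \ref{thm:fd}). They are proved in Sections 5 to 7.

\section{Attractors in two metrics}
Let $S(t)$ be a semigroup on a metric space $(\B,\rho)$, and let $\dist_\rho$ be the Hausdorff semidistance.

\subsection*{Global and exponential attractors}
A compact set $\A$ is the \emph{global attractor} if $S(t)\A=\A$ for $t\ge0$ and $\dist_\rho(S(t)\B,\A)\to0$. A compact set $\M$ is an \emph{exponential attractor} \cite{EFNT} if $S(t)\M\subset\M$, the quantity $\dist_\rho(S(t)\B,\M)$ decays exponentially, and $\M$ has finite fractal dimension. The last condition means that, for some $D$, the set $\M$ is covered by $O(\eps^{-D})$ balls of radius $\eps$ as $\eps\to0$.

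\subsection*{A criterion}
The following statement combines the covering construction of \cite{EFNT,EMZ} with the transitivity of exponential attraction from \cite{FGMZ}.

\begin{proposition}\label{abstract}
Let $d$ be a second metric on $\B$, with $(\B,d)$ compact. Assume that, for some positive constants $C,L,T,N,\gamma,\kappa$:
\begin{itemize}
\item[(i)] $d(S(t)z,S(t)\tilde z)\leq C\e^{Lt}d(z,\tilde z)$ and $d(S(t)z,S(s)z)\leq C|t-s|$;
\item[(ii)] for every $X\subset\B$, the set $S(T)X$ is a union of at most $N$ sets whose $d$-diameter is at most half that of $X$;
\item[(iii)] there is a $d$-closed set $\RR\subset\B$ such that $S(t)\RR\subset\RR$ and $\dist_\rho(S(t)\B,\RR)\leq C\e^{-\gamma t}$;
\item[(iv)] $d\leq C\rho^\kappa$ on $\B$, and $\rho\leq Cd^\kappa$ on $\RR$.
\end{itemize}
Then $S(t)$ has in $(\B,\rho)$ a global attractor $\A$ and an exponential attractor $\M$, with $\A\subset\M\subset\RR$.
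\end{proposition}
\begin{proof}
By (ii), $S(nT)\B$ is a union of at most $N^n$ sets of $d$-diameter $O(2^{-n})$. By (iii) and (iv), there are $\gamma_1>0$ and sets $X_n\subset\RR$ of at most $N^n$ points with $\dist_d(S(nT)\B,X_n)=O(\e^{-\gamma_1n})$. Put $\eps=\gamma_1/(2L)$ and let $\M\subset\RR$ be the $d$-closure of
$$\bigcup_{n\geq1}\ \bigcup_{t\geq\eps n}S(t)X_n .$$
This set is $d$-compact and positively invariant. Every large $t$ can be written as $nT+t'$ with $\eps n\leq t'\leq\eps n+T+\eps$, so (i) gives $\dist_d(S(t)\B,\M)=O(\e^{-\gamma_1n/2})$.

Fix an integer $k$. The part of the union with $t\geq kT$ lies in $S(kT)\B$. The remainder has $n\leq kT/\eps$, and consists of $\e^{O(k)}$ Lipschitz curves of length $O(k)$. Hence $\e^{O(k)}$ balls of $d$-radius $O(2^{-k})$ cover $\M$, and $\M$ has finite dimension for $d$.

By compactness and (i), the set $\A=\bigcap_{t\geq0}S(t)\B$ is the global attractor for $d$. Being invariant, it lies in $\M$. By (iv), both sets are compact and finite-dimensional for $\rho$. Finally, for either of them, say $X$, (iii) and (iv) give
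$$\dist_\rho(S(t)\B,X)\leq C\e^{-\gamma t}+C'\big(\e^{-\gamma\kappa t}+\dist_d(S(t)\B,X)\big)^\kappa.\qedhere$$
\end{proof}

\section{The equation with a general damping coefficient}

\subsection*{Notation}
The norm and scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$; the bracket also denotes duality. Let $A$ be the Dirichlet realization of $-\Delta$, with first eigenvalue $\lambda_1$, and let $H^s={\rm dom}(A^{s/2})$, with norm $\|\cdot\|_s$. We set
$$\E^s=H^{1+s}\times H^s,\qquad \E=\E^0=H^1_0(\Omega)\times L^2(\Omega).$$
Constants $c$ depend only on $\Omega,\sigma,f,g$, and $a\asymp b$ means $a/c\leq b\leq ca$. Constants $C$ may also depend on the bounded set of data under consideration. The letter $\kappa$ is an exponent in $(0,1]$ which may decrease from line to line.

\subsection{Assumptions on the nonlinear terms}
Let $\sigma,f\in C^1(\R)$ with $f(0)=0$. For some $r\geq0$ and $p\geq1$, we assume
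\begin{itemize}
\item[(H1)] $\sigma(s)\asymp(1+|s|)^r$ and $|\sigma'(s)|\leq c(1+|s|)^{r-1}$;
\item[(H2)] $|f'(s)|\leq c(1+|s|)^{p-1}$, with $p<\max\{r+3,\frac{4r+7}{3}\}$;
\item[(H3)] $\liminf_{|s|\to\infty}f(s)/s>-\lambda_1$.
\end{itemize}
Put $q=\max\{6,2r+2\}$. The restriction in (H2) reads $p<r+2+q/6$, and we may enlarge $p$ so that $p\geq r+2$. Since $r+2\leq2q/3$,
\begin{equation}\label{exps}
p<\tfrac56q,\qquad p+1<q,\qquad r+2\leq\alpha:=2p-2-r<r+2+\tfrac q3\leq q .
\end{equation}
By (H3), there is $\lambda\in[0,\lambda_1)$ with
\begin{equation}\label{sign}
f(s)\operatorname{sgn}s\geq-\lambda|s|-c .
\end{equation}

\subsection{Primitives of the damping}
Let $F,\Sigma,G$ be the primitives of $f,\sigma,\sqrt\sigma$ that vanish at $0$, and define
$$\Psi(a,b)=\frac{(b-a)^4}{1+a^2+b^2}.$$

\begin{lemma}
For real $a\neq b$ and $M=1+|a|+|b|$, we have $1+G(a)^2+G(b)^2\asymp M^{r+2}$ and
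\begin{gather}
\frac{\Sigma(b)-\Sigma(a)}{b-a}\asymp M^r,\qquad\frac{G(b)-G(a)}{b-a}\asymp M^{r/2},\label{chords}\\
0\leq\big(\Sigma(b)-\Sigma(a)\big)(b-a)-\big(G(b)-G(a)\big)^2\leq c\,\Psi(G(a),G(b)),\label{defect}\\
\big|\sigma(b)^{-1/2}-\sigma(a)^{-1/2}\big|\leq c\min\Big\{1,\frac{|G(b)-G(a)|}{1+|G(a)|}\Big\}.\label{inverse}
\end{gather}
\end{lemma}
\begin{proof}
The three equivalences hold because, for $k\geq0$, the mean of $(1+|s|)^k$ between $a$ and $b$ is comparable to $M^k$. Next, for $s,s'$ between $a$ and $b$,
$$|\sigma(s)^{\frac12}-\sigma(s')^{\frac12}|\leq cM^{\frac r2-1}|b-a|,\qquad|\sigma(s)^{-\frac12}-\sigma(s')^{-\frac12}|\leq cM^{-1}|b-a|.$$
If $|b-a|>M/4$, this follows from the size of $\sigma$. Otherwise $1+|s|\asymp M$ on the whole interval, and it follows from the bound on $\sigma'$. The second inequality gives \eqref{inverse}. The middle term of \eqref{defect} equals
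$$\frac12\int_a^b\!\!\int_a^b\big(\sigma(s)^{\frac12}-\sigma(s')^{\frac12}\big)^2\dd s\dd s'\leq cM^{r-2}(b-a)^4\asymp\Psi(G(a),G(b)).\qedhere$$
\end{proof}

\subsection{The functional setting}
The phase space is
$$\HH=\big(H^1_0(\Omega)\cap L^q(\Omega)\big)\times L^2(\Omega).$$
It consists of the $z=(u,v)\in\E$ with $\Sigma(u)\in L^2(\Omega)$, and equals $\E$ if $r\leq2$. On $\HH$ we define
\begin{gather*}
Jz=(u,v+\Sigma(u)),\qquad V(z)=(v,\,g-Au-f(u)),\\
E(z)=\tfrac12\|z\|_\E^2+\int_\Omega F(u)-\la g,u\ra,\\
\Phi(u)=2\int_\Omega\big(f(u)u-F(u)\big)+\|f(u)-g\|_{-1}^2 .
\end{gather*}
Then $E(z)\geq c^{-1}\|z\|_\E^2-c$ by \eqref{sign}, and expanding the square gives
\begin{equation}\label{VE}
\|V(z)\|^2_{\E^{-1}}=2E(z)+\Phi(u).
\end{equation}
Differences of solutions will be measured one derivative below the energy level, as in \cite{PZ3,LMZ}, by the metric
$$d(z,\tilde z)=\|Jz-J\tilde z\|_{\E^{-1}}.$$

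\begin{lemma}\label{holder}
Let $z=(u,v)$ and $\tilde z=(\tilde u,\tilde v)$ range in a bounded subset of $\HH$. The maps $u\mapsto\Sigma(u),f(u)\in L^{6/5}$ and $u\mapsto\int_\Omega F(u),\,\Phi(u)\in\R$ are H\"older continuous for the $L^2$-norm, and
\begin{gather}
d(z,\tilde z)\leq C\|z-\tilde z\|_{\E^{-1}}^\kappa,\qquad\|z-\tilde z\|_{\E^{-1}}\leq Cd(z,\tilde z)^\kappa,\label{dequiv}\\
\|V(z)-V(\tilde z)\|_{\E^{-2}}\leq Cd(z,\tilde z)^\kappa,\label{Vweak}\\
\|z-\tilde z\|_\E\leq\|V(z)-V(\tilde z)\|_{\E^{-1}}+Cd(z,\tilde z)^\kappa .\label{Vstrong}
\end{gather}
Moreover, there is $m\in[3,6)$ such that, whenever $G(u)\in H^1$,
\begin{equation}\label{weighted}
\int_\Omega(1+|u|)^\alpha\phi^2\leq C\big(1+\|G(u)\|_1^2\big)\|\phi\|_{L^m}^2,\qquad\forall\phi\in L^m.
\end{equation}
\end{lemma}
\begin{proof}
For the H\"older continuity, we must bound $(1+|u|+|\tilde u|)^{j-1}|u-\tilde u|$ in $L^k$, where $(j,k)$ is $(r+1,\frac65)$, $(p,\frac65)$ or $(p+1,1)$. In each case $jk<q$. H\"older's inequality therefore gives the bound $C\|u-\tilde u\|_{L^s}$ with $s<q$, and we interpolate between $L^2$ and $L^q$. Since $L^{6/5}\subset H^{-1}$, \eqref{dequiv}--\eqref{Vstrong} follow. The Sobolev inequality gives
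\begin{equation}\label{sobolev}
\|(1+|u|)^{r+2}\|_{L^3}\leq c\big(1+\|G(u)\|_1^2\big).
\end{equation}
Thus \eqref{weighted} is H\"older's inequality with $\frac13+\frac{\alpha-r-2}{q}+\frac2m=1$, and $3\leq m<6$ by \eqref{exps}.
\end{proof}

A \emph{solution} is a function $u$ that satisfies \eqref{EQ} in distributions and, for every $T>0$,
$$(u,u_t)\in L^\infty(0,T;\HH),\qquad\sigma(u)u_t^2\in L^1((0,T)\times\Omega).$$
To a solution we associate
$$Y=u_t+\Sigma(u),\qquad U=(u,Y),\qquad W=G(u),\qquad\Lambda=1+\|W\|_1^2 .$$
For a.e.\ $x$, the function $u(x,\cdot)$ is absolutely continuous. Hence $W_t=\sqrt{\sigma(u)}\,u_t$, and \eqref{EQ} becomes
\begin{equation}\label{SYS}\tag{P}
u_t+\Sigma(u)=Y,\qquad Y_t+Au+f(u)=g .
\end{equation}
In particular $U_t=V(u,u_t)$, so $U$ is locally Lipschitz in $\E^{-1}$. It follows that $(u,u_t)$ is weakly continuous in $\HH$, and $U_t$ is weakly continuous in $\E^{-1}$.

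\section{Main results}
Assumptions (H1)--(H3) are in force from now on.

\subsection{Well-posedness and dissipativity}
\begin{theorem}\label{thm:wp}
For every $z\in\HH$ there is a unique solution $S(t)z=(u(t),u_t(t))$ with initial datum $z$. It is continuous in time with values in $\E$, and
\begin{equation}\label{equality}
E(S(t)z)+\int_0^t\|W_t\|^2=E(z).
\end{equation}
On every bounded set $B\subset\HH$, the map $S(t)$ is continuous for the norm of $\E$, and for $z,\tilde z\in B$ and $t\geq0$,
\begin{gather}
\|S(t)z\|_\HH+\int_t^{t+1}\Lambda+\int_0^\infty\|W_t\|^2\leq C,\label{uniform}\\
d(S(t)z,S(t)\tilde z)\leq C\e^{Ct}d(z,\tilde z).\label{lipschitz}
\end{gather}
Finally, for some $R_0$, every bounded subset of $\HH$ is absorbed by
$$\B=\Big\{z\in\HH:\ \sup_{t\geq0}\|S(t)z\|_\HH\leq R_0\Big\}.$$
\end{theorem}

\begin{remark}\label{rem:smoothing}
If $2<r<4$ and $|f(s)|\leq c(1+|s|^5)$, nothing is lost by working in $\HH$. Indeed, suppose that a distributional solution is bounded in $L^\infty(0,1;\E)$, with $\int_0^1\|W_t\|^2$ bounded. Then at time $1$ it lies in a bounded subset of $\HH$, as we check at the end of Section 5. For these $r$, the sets constructed below therefore attract all bounded subsets of $\E$ under the semigroup of \cite{LMZ}.
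\end{remark}

\subsection{Asymptotic regularity}
\begin{theorem}\label{thm:reg}
There exist $\delta,\omega,R_1>0$ such that the set
$$\RR=\Big\{z\in\B:\ \sup_{t\geq0}\|S(t)z\|_{\E^\delta}\leq R_1\Big\}$$
satisfies $\dist_\E(S(t)B,\RR)\leq C\e^{-\omega t}$ for every bounded $B\subset\HH$.
\end{theorem}

\subsection{Finite-dimensional attractors}
\begin{theorem}\label{thm:fd}
There exist sets $\A\subset\M$ that are bounded in $\HH\cap\E^\delta$, and compact and of finite fractal dimension in $\E$, with $S(t)\A=\A$ and $S(t)\M\subset\M$ for $t\geq0$. Moreover, for some $\omega'>0$ and every bounded $B\subset\HH$,
$$\lim_{t\to\infty}\dist_\E(S(t)B,\A)=0,\qquad\dist_\E(S(t)B,\M)\leq C\e^{-\omega't}.$$
\end{theorem}

Rescaling time by $\sqrt\tau$ turns \eqref{RT} into \eqref{EQ}. Taking $r=n-1$ and $p=n$, we obtain the following.

\begin{corollary}
Let $\varphi$ be a polynomial of any odd degree $n\geq3$, with positive leading coefficient and $\varphi(0)=0$. If $\tau>0$ and $1+\tau\varphi'>0$ on $\R$, then Theorems \ref{thm:wp}, \ref{thm:reg} and \ref{thm:fd} hold for the reaction-telegraph equation \eqref{RT}.
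\end{corollary}

\begin{remark}
For $r>2$ our range strictly contains \eqref{oldrange}, and it includes sources of growth $p>5$. Within \eqref{oldrange}, the regularity of $\A$ stated in \cite{LMZ} is higher than ours, and what we add is the exponential attractor in $\E$. We do not cover the endpoint $p=r+3$ for $r\leq2$. Nor do we cover coefficients $\sigma$ with different upper and lower growth, which \cite{PZ3,LMZ} allow.
\end{remark}

\section{Proof of Theorem \ref{thm:wp}}
In the first three lemmas we work on an interval $[0,T]$, and $C$ may depend on $T$ and on the solutions involved. We begin with the multiplier argument of \cite{LMZ}.

\begin{lemma}\label{hidden}
Every solution satisfies $W\in L^2(0,T;H^1)$.
\end{lemma}
\begin{proof}
For $k\geq1$, let $\sigma_k=\min\{\sigma,k\}$. Let $\Sigma_k,G_k,\Theta_k$ be the primitives of $\sigma_k,\sqrt{\sigma_k},\sigma\Sigma_k$ that vanish at $0$. Since $\sqrt{\sigma(u)}\in L^\infty(0,T;L^3)$, we have $\sigma(u)u_t\in L^2(0,T;L^{6/5})$ and $u_{tt}\in L^2(0,T;H^{-1})$. We may thus multiply \eqref{EQ} by $\Sigma_k(u)\in L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)$. By \eqref{sign},
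\begin{equation}\label{multiplier}
\ddt\Big[\la u_t,\Sigma_k(u)\ra+\int_\Omega\Theta_k(u)\Big]+\|G_k(u)\|_1^2\leq\|W_t\|^2+c(1+\|u\|)\|\Sigma_k(u)\|.
\end{equation}
As $|\Sigma_k|\leq|\Sigma|$ and $0\leq\Theta_k\leq\Sigma^2/2$, integration bounds $G_k(u)$ in $L^2(0,T;H^1)$ uniformly in $k$. We let $k\to\infty$.
\end{proof}

For two solutions $u,\tilde u$, we set
$$w=u-\tilde u,\qquad\psi=A^{-1}(Y-\tilde Y),\qquad\ell=\int_0^1\sigma(\tilde u+sw)\dd s,\qquad Q=\int_\Omega\ell w^2 .$$
Their distance at time $t$ satisfies $d^2=\|w\|^2+\|\psi\|_1^2$, and
\begin{equation}\label{diffsys}
w_t+\ell w=A\psi,\qquad\psi_t+w=-A^{-1}\big(f(u)-f(\tilde u)\big).
\end{equation}

\begin{lemma}
We have
\begin{gather}
\frac12\ddt d^2+Q=-\la f(u)-f(\tilde u),\psi\ra,\label{diffid}\\
\ddt d^2+Q\leq C(\Lambda+\tilde\Lambda)\|\psi\|_{L^m}^2,\label{diffineq}
\end{gather}
where $C$ depends only on the $L^q$-bounds of $u$ and $\tilde u$. In particular, solutions are unique.
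\end{lemma}
\begin{proof}
The pair $(w,\psi)$ is Lipschitz in time with values in $L^2\times H^1$. Multiplying \eqref{diffsys} by $(w,A\psi)$ gives \eqref{diffid}. By (H2) and \eqref{chords},
\begin{equation}\label{fdiff}
|f(u)-f(\tilde u)|\leq c(1+|u|+|\tilde u|)^{\alpha/2}\sqrt\ell\,|w|,
\end{equation}
so \eqref{diffineq} follows from \eqref{weighted}. Lemma \ref{hidden} and Gronwall's lemma give uniqueness.
\end{proof}

\begin{lemma}
For every $z\in\HH$ there is a solution, and for all $0\leq s\leq t$,
\begin{gather}
E(S(t)z)+\int_s^t\|W_t\|^2\leq E(S(s)z),\label{E1}\\
E(U(t))+\frac12\int_s^t\|W\|_1^2\leq E(U(s))+c\int_s^t(1+\|u\|)^{r+2}.\label{E2}
\end{gather}
\end{lemma}
\begin{proof}
Let $\pi_n$ be the projection of $\R$ onto $[-n,n]$. Replace $\sigma$ and $f$ by $\sigma^n=\sigma\circ\pi_n$ and $f^n=f\circ\pi_n$, and mark the associated objects with a superscript $n$. Note that $f^n$ satisfies \eqref{sign} with the same constants.

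System \eqref{SYS} is now a globally Lipschitz perturbation of the wave group on $\E^{-1}$, and its initial datum lies in the domain $\E$ of the generator. By \cite[Section 6.1]{P}, it has a global strong solution $U^n$, which is locally Lipschitz in $\E^{-1}$ and hence locally bounded in $\E$. The perturbation $(-\Sigma^n(u^n),g-f^n(u^n))$ is then locally bounded in $\E$, and $u^n_{tt}+Au^n$ is locally bounded in $L^2$. The energy identity for the linear wave group therefore applies both to $(u^n,u_t^n)$ and to $U^n$:
\begin{gather*}
\ddt E^n(u^n,u^n_t)+\|W^n_t\|^2=0,\\
\ddt E^n(U^n)+\|W^n\|_1^2=\la g-f^n(u^n),\Sigma^n(u^n)\ra\leq\big\la|g|+\lambda|u^n|+c,|\Sigma^n(u^n)|\big\ra .
\end{gather*}
The first identity bounds $(u^n,u^n_t)$ in $\E$. The second one and Gronwall's lemma then bound $\Sigma^n(u^n)$ in $L^\infty(0,T;L^2)$. Hence $\pi_nu^n$ is bounded in $L^q$, $f^n(u^n)$ in $L^{6/5}$, and $W^n$ in $H^1((0,T)\times\Omega)$.

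Along a subsequence, $U^n$ converges in $C([0,T];\E^{-1})$. Convergence in measure identifies the weak limits of $\Sigma^n(u^n)$, $|\Sigma^n(u^n)|$, $f^n(u^n)$ and $W^n$, so the limit is a solution. We integrate the two relations over $(0,t)$ and pass to the limit. At time $0$ we use dominated convergence. On the left-hand sides we use weak lower semicontinuity and Fatou's lemma, recalling that $F^n(s)\geq-c(1+s^2)$.

By \eqref{sobolev}, $\|\Sigma(u)\|\leq c\Lambda^{(r+1)/(r+2)}$. With Young's inequality, we obtain \eqref{E1}--\eqref{E2} for $s=0$. By uniqueness they hold for every $s$.
\end{proof}

\begin{lemma}
Estimates \eqref{uniform}--\eqref{lipschitz} hold, and $\B$ is absorbing for $R_0$ large.
\end{lemma}
\begin{proof}
Let $z$ range in a bounded set. By \eqref{E1}, $\|S(t)z\|_\E$ and $\int_0^\infty\|W_t\|^2$ are bounded. Hence $y(t)=E(U(t))$ satisfies
$$y(t)\leq y(s)+\int_s^t\big(C-\tfrac12\|W\|_1^2\big).$$
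The norm $\|W\|_1$ controls $u$ in $H^1\cap L^q$. So there is a constant $C'\geq y(0)$ such that the integrand is nonpositive wherever $y>C'$. Letting $s$ approach the supremum of $\{s\leq t:y(s)\leq C'\}$ from within this set, we get $y(t)\leq C'$. This bounds $\Sigma(u)$ in $L^2$, and \eqref{uniform} follows. Then \eqref{lipschitz} follows from \eqref{diffineq}.

Let $L\geq1$. Since $\int_0^\infty\|u_t\|^2\leq C$, there is an interval $I\subset[0,CL^2]$ of length $L$ with $\int_I\|u_t\|^2\leq1/L$, so that $\int_I\|u_t\|\leq1$. Integrating
$$\ddt\la Y,u\ra+\|u\|_1^2+\la f(u)-g,u\ra=\la Y,u_t\ra$$
and using \eqref{sign} gives $\int_I\|u\|_1^2\leq cL+C$. If $L$ is large, depending on the bounded set, then $\|u\|\leq c$ at some point of $I$, and hence on all of $I$. Now \eqref{E2} gives $\int_I\|W\|_1^2\leq cL+C$. Thus, for $L$ large, $\|W\|_1+\|u_t\|\leq c$ at some time in $I$. At that time the solution lies in a fixed ball of $\HH$. We take for $R_0$ the constant in \eqref{uniform} corresponding to this ball.
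\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:wp}]
For a function $\phi$ of time, write
$$D_h\phi(t)=\frac{\phi(t+h)-\phi(t)}{h},\qquad M_h\phi(t)=\frac1h\int_t^{t+h}\phi .$$
Let $Z=A^{-1}Y_t=-u+A^{-1}(g-f(u))$. By Lemma \ref{holder}, interpolation, and the bound $|f'(u)u_t|\leq c(1+|u|)^{\alpha/2}|W_t|$,
\begin{equation}\label{Z}
\|Z(t)-Z(s)\|_{L^m}\leq C|t-s|^\kappa,\qquad\|\partial_tf(u)\|_{L^{m'}}\leq C\Lambda^{1/2}\|W_t\|,
\end{equation}
where $m'=m/(m-1)>6/5$. Therefore $\Phi(u)$ is absolutely continuous, with derivative $-2\la\partial_tf(u),Z\ra$. Applying \eqref{diffid} to $u(\cdot+h)$ and $u$, we find
\begin{equation}\label{quotient}
\frac12\ddt\|D_hU\|_{\E^{-1}}^2+\la D_h\Sigma(u),D_hu\ra=-\la D_hf(u),M_hZ\ra .
\end{equation}
We let $h\to0$, in the spirit of the weighted time differences of \cite{LMZ,LMZ2}. The product $D_h\Sigma(u)D_hu$ tends to $W_t^2$ almost everywhere. By \eqref{chords} it is dominated by $c|D_hW|^2$, which converges in $L^1$, so it converges in $L^1$ too. The right-hand side converges by \eqref{Z}. In view of \eqref{VE}, the left-hand side of \eqref{equality} is therefore constant almost everywhere. It is also nonincreasing and lower semicontinuous, hence constant.

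By \eqref{equality}, $\|S(t)z\|_\E$ is continuous in $t$, so weak continuity in time becomes strong. Finally, let $z_n\to z$ in $\E$ within $B$. By \eqref{lipschitz}, $S(t)z_n\to S(t)z$ weakly in $\E$. By \eqref{equality} and the lower semicontinuity of the dissipation, $\limsup E(S(t)z_n)\leq E(S(t)z)$. Hence the convergence is strong.
\end{proof}

For later use, we rewrite \eqref{equality} by means of \eqref{VE}. For $s\leq t$,
\begin{equation}\label{derivative}
\begin{split}
\|U_t(t)\|_{\E^{-1}}^2-\|U_t(s)\|_{\E^{-1}}^2+2\int_s^t\|W_t\|^2&=-2\int_s^t\la\partial_tf(u),Z\ra\\
&=\Phi(u(t))-\Phi(u(s))\leq C(t-s)^\kappa .
\end{split}
\end{equation}

\begin{proof}[Verification of Remark \ref{rem:smoothing}]
Inequality \eqref{multiplier} still holds, with the same proof. Uniformly in $k$, we have $\Sigma_k^2/2\leq\Theta_k\leq c\,\sigma G_k^2$. Since $G_k(u)$ is bounded in $L^2$ and $\frac{12}{6-r}<6$, there is $\theta<1$ with
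$$\int_\Omega\Theta_k(u)\leq c\|\sigma(u)\|_{L^{6/r}}\|G_k(u)\|_{L^{12/(6-r)}}^2\leq C\|G_k(u)\|_1^{2\theta}.$$
Let $y$ be the bracket in \eqref{multiplier} plus a large constant, so that $y$ is comparable to $1+\int_\Omega\Theta_k(u)$. Then $y'+C^{-1}y^{1/\theta}\leq C+\|W_t\|^2$. As $1/\theta>1$, this bounds $y(1)$ independently of $y(0)$ and $k$. We let $k\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:reg}}
For a function $\phi$ with values in a Hilbert space $X$, define
\begin{equation}\label{osc}
\begin{split}
\osc_h^X\phi(t)&=M_h\big(\|\phi\|_X^2\big)(t)-\|M_h\phi(t)\|_X^2\\
&=\frac1{2h^2}\int_0^h\!\!\int_0^h\|\phi(t+a)-\phi(t+b)\|_X^2\dd a\dd b .
\end{split}
\end{equation}
This is also the least mean square distance of $\phi$ from a constant on $(t,t+h)$. For a solution, we put
$$O_h=\osc_h^{\E^{-1}}U_t,\qquad\eta(h)=O_h(0)+\int_0^h\|W_t\|^2 .$$
The theorem rests on the following estimate.

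\begin{proposition}\label{key}
Let $B\subset\HH$ be bounded. There exist $\beta_0,\gamma\in(0,1]$ and $C$ with the following property. Suppose that a solution starting in $B$ satisfies $\eta(h)\leq Kh^\beta$ for all $h\in(0,1]$, with $K\geq0$ and $\beta\in[0,\beta_0]$. Then
$$O_h(t)\leq C\big(h^{\beta_0}+K\e^{-\gamma t}h^\beta\big),\qquad\forall t\geq0,\ h\in(0,1].$$
\end{proposition}

By \eqref{uniform}, the hypothesis always holds with $\beta=0$ and $K=C$. We first draw the consequences of the proposition, and prove it afterwards.

\begin{proof}[Proof that Proposition \ref{key} implies Theorem \ref{thm:reg}]
It suffices to consider $z=(u_0,v_0)\in\B$ and large $t$. For $\eps\in(0,1)$, let
$$\tilde z=(\e^{-\eps A}u_0,\e^{-\eps A}v_0),$$
and mark with a tilde the solution starting at $\tilde z$. These data are bounded in $\HH$, and $d(z,\tilde z)\leq C\eps^\kappa$. By \eqref{lipschitz}, there is $L>0$ such that the choice $\eps=\e^{-Lt}$ gives
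\begin{equation}\label{close}
d(S(s)z,S(s)\tilde z)\leq C\e^{-t},\qquad 0\leq s\leq t.
\end{equation}

\emph{Step 1: $S(t-1)\tilde z$ belongs to $\RR$.}
Since $H^2\subset L^\infty$, we have $\|\tilde U_t(0)\|_\E\leq C\eps^{-p/2}$. By \eqref{derivative} and \eqref{Vweak}, for $h\leq1$,
\begin{align*}
\|\tilde U_t(h)-\tilde U_t(0)\|_{\E^{-1}}^2+2\int_0^h\|\tilde W_t\|^2
&\leq Ch^\kappa+2\|\tilde U_t(h)-\tilde U_t(0)\|_{\E^{-2}}\|\tilde U_t(0)\|_\E\\
&\leq C\eps^{-p/2}h^\kappa .
\end{align*}
We apply Proposition \ref{key} twice, with the exponents $0$ and $\beta=\min\{\kappa,\beta_0\}$. For $s\geq t-1$ this gives
$$\tilde O_h(s)\leq Ch^{\beta_0}+C\min\big\{\e^{-\gamma t},\e^{Lpt/2}h^\beta\big\}\leq Ch^{2a},\qquad 2a=\frac{\beta\gamma}{\gamma+Lp/2},$$
where we bounded the minimum by a weighted geometric mean.

Now $\|D_h\tilde U-D_{h/2}\tilde U\|_{\E^{-1}}^2\leq2\tilde O_h$. Summing over dyadic steps and using the weak continuity of $\tilde U_t$, we get
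$$\|\tilde U_t(s)-D_h\tilde U(s)\|_{\E^{-1}}\leq Ch^a,\qquad\text{while}\qquad\|D_h\tilde U(s)\|_\E\leq C/h .$$
Let $\Pi_j$ be the spectral projector of $A^{1/2}$ on $[2^j,2^{j+1})$, $j\geq0$. Taking $h=2^{-j/2}$ gives $\|\Pi_j\tilde U_t(s)\|_{\E^{-1}}\leq C2^{-aj/2}$. Hence, for $\delta<a/2$,
\begin{equation}\label{gain}
\|\tilde U_t(s)\|_{\E^{\delta-1}}\leq C,\qquad s\geq t-1 .
\end{equation}
The function $f(\tilde u)$ is bounded in $L^{q/p}$ with $q/p>6/5$, hence in $H^{\delta-1}$ if $\delta$ is small. Since $\tilde U_t(s)=V(S(s)\tilde z)$, \eqref{gain} bounds $S(s)\tilde z$ in $\E^\delta$ by a constant $R_1$ independent of $z$, $t$ and $s$. Also $S(t-1)\tilde z\in\B$ for large $t$, because $\B$ is absorbing. This proves the claim.

\emph{Step 2: $S(t)z$ is close to $S(t)\tilde z\in\RR$ in $\E$.}
By \eqref{Vweak}, \eqref{gain} and interpolation, $\tilde U_t$ is uniformly H\"older continuous on $[t-1,t]$ with values in $\E^{-1}$. For $h\leq1$, we average \eqref{derivative} over $s\in(t-h,t)$ and then use \eqref{close}:
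\begin{align*}
\|U_t(t)\|_{\E^{-1}}^2&\leq O_h(t-h)+\|D_hU(t-h)\|_{\E^{-1}}^2+Ch^\kappa\\
&\leq O_h(t-h)+\|\tilde U_t(t)\|_{\E^{-1}}^2+C\e^{-t}/h+Ch^\kappa .
\end{align*}
Furthermore, by \eqref{Vweak}, \eqref{close}, \eqref{gain} and interpolation,
$$\big|\big(U_t(t)-\tilde U_t(t),\tilde U_t(t)\big)_{\E^{-1}}\big|\leq C\|U_t(t)-\tilde U_t(t)\|_{\E^{-1-\delta}}\leq C\e^{-\kappa t}.$$
Expanding the square and using Proposition \ref{key} with $\beta=0$, we obtain
$$\|U_t(t)-\tilde U_t(t)\|_{\E^{-1}}^2\leq C\big(\e^{-\gamma t}+h^\kappa+\e^{-t}/h+\e^{-\kappa t}\big).$$
We choose $h=\e^{-t/2}$ and conclude by \eqref{Vstrong}.
\end{proof}

\subsection*{Proof of Proposition \ref{key}}
Two further quantities enter the argument:
$$T_h=\osc_h^{L^2}W_t,\qquad R_h(t)=\frac1{h^2}\int_\Omega\Psi\big(W(t),W(t+h)\big).$$
The first is the dissipation at time scales below $h$, and the second bounds the defect \eqref{defect}. Since $\Psi(a,b)\leq2(b-a)^2$,
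\begin{equation}\label{crude}
T_h+R_h\leq2M_h\big(\|W_t\|^2\big).
\end{equation}
We prove two inequalities between them. The first one does not use the equation.

\begin{lemma}\label{halving}
There is an absolute constant $c_0>0$ such that $X_h=R_h+c_0T_h$ satisfies
$$\tfrac12\big[X_{h/2}(t)+X_{h/2}(t+\tfrac h2)\big]\leq X_h(t)-\tfrac1{32}R_h(t).$$
\end{lemma}
\begin{proof}
We claim that, for all real $a,b,y$,
\begin{equation}\label{bellman}
2\Psi(a,y)+2\Psi(y,b)\leq\tfrac{31}{32}\Psi(a,b)+c_0(a+b-2y)^2 .
\end{equation}
By symmetry assume $|a|\leq|b|$, and let $y_0=(a+b)/2$. Then
$$a^2+b^2\leq2(y_0^2+b^2),\qquad a^2+b^2=a^2+(2y_0-a)^2\leq\tfrac{11}2(a^2+y_0^2).$$
Consequently,
$$2\Psi(a,y_0)+2\Psi(y_0,b)\leq\tfrac18\big(\tfrac{11}2+2\big)\Psi(a,b)=\tfrac{15}{16}\Psi(a,b).$$
The partial derivatives of $\sqrt\Psi$ are bounded on $\R^2$. Thus $\Psi(a,y)$ is at most $\frac{31}{30}\Psi(a,y_0)$ plus an absolute multiple of $(y-y_0)^2$, and likewise for $\Psi(y,b)$. This proves \eqref{bellman}.

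Now take $a=W(t)$, $y=W(t+\frac h2)$, $b=W(t+h)$, divide by $h^2$ and integrate over $\Omega$. The lemma follows from the identity
$$h^{-2}\|W(t)+W(t+h)-2W(t+\tfrac h2)\|^2=T_h(t)-\tfrac12\big[T_{h/2}(t)+T_{h/2}(t+\tfrac h2)\big].\qedhere$$
\end{proof}

The second inequality says that the small scales dissipate no more than the defect supplies.

\begin{lemma}\label{supply}
There are $\gamma\in(0,1]$ and $c_1>0$ such that, for $t\geq0$ and $h\in(0,1]$,
\begin{align*}
O_h(t)+\int_0^t\e^{-\gamma(t-s)}T_h(s)\dd s
&\leq c_1\int_0^t\e^{-\gamma(t-s)}R_h(s)\dd s\\
&\quad+\e^{-\gamma t}O_h(0)+Ch^\kappa .
\end{align*}
\end{lemma}
\begin{proof}
Let $\nu_h=M_h(\Lambda+\|W_t\|^2)\geq1$. By \eqref{uniform}, $\int_t^{t+1}\nu_h\leq C$.

\emph{Step 1: the balance for $O_h$.}
We write \eqref{derivative} on $(t,t+h)$, divide by $2h$, and subtract \eqref{quotient}:
\begin{align*}
\frac12\ddt O_h+T_h&=\la D_h\Sigma(u),D_hu\ra-\|D_hW\|^2\\
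&\quad-\frac1h\int_t^{t+h}\la\partial_tf(u)(s),Z(s)-M_hZ(t)\ra\dd s .
\end{align*}
By \eqref{defect} and \eqref{Z},
\begin{equation}\label{step1}
\ddt O_h+2T_h\leq cR_h+Ch^\kappa\nu_h .
\end{equation}

\emph{Step 2: the oscillation of $u_t$.}
We show that
\begin{equation}\label{step2}
\osc_h^{L^2}u_t\leq c(T_h+R_h).
\end{equation}
Fix $x\in\Omega$ and $I=[t,t+h]$. Let $a=W(x,t)$, $b=W(x,t+h)$ and $k=(b-a)/h$, and let $\mu$ be the mean of $(W_t-k)^2$ over $I$. We compare $u_t=\sigma(u)^{-1/2}W_t$ with the constant $\sigma(u(x,t))^{-1/2}k$. The mean square of the difference over $I$ is at most
$$c\mu+2k^2\max_I\big|\sigma(u)^{-1/2}-\sigma(u(x,t))^{-1/2}\big|^2 .$$
If $k^2\leq\mu$, this is at most $c\mu$. Otherwise $|W-a|\leq h(|k|+\sqrt\mu)\leq2|b-a|$ on $I$. By \eqref{inverse}, the second term is then at most
$$ck^2\min\Big\{1,\frac{(b-a)^2}{(1+|a|)^2}\Big\}\leq\frac{c}{h^2}\Psi(a,b).$$
Integration in $x$ gives \eqref{step2}.

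\emph{Step 3: equipartition.}
For $a,b\in(0,h)$, write $[\phi]=\phi(\cdot+a)-\phi(\cdot+b)$. From \eqref{SYS},
$$\ddt\la[Y],[u]\ra+\|[u]\|_1^2=\|[u_t]\|^2+\la[\Sigma(u)],[u_t]\ra-\la[f(u)],[u]\ra .$$
Since $\|[u]\|\leq Ch$, Lemma \ref{holder} shows that $[f(u)]$ and $[\Sigma(u)]$ are $O(h^\kappa)$ in $L^{6/5}$. Moreover, $\|\Sigma(u)\|_{L^3}\leq c\Lambda$ by \eqref{sobolev}. Interpolating,
$$\|[\Sigma(u)]\|\leq Ch^\kappa\big(\Lambda(\cdot+a)+\Lambda(\cdot+b)\big).$$
We integrate in $a$ and $b$ as in \eqref{osc}. The function $P_h=\frac1{2h^2}\iint\la[Y],[u]\ra\dd a\dd b$ satisfies $|P_h|\leq Ch$ and
$$\ddt P_h+\osc_h^{H^1}u\leq\osc_h^{L^2}u_t+Ch^\kappa\nu_h .$$
Since $U_t=V(u,u_t)$, we also have $O_h\leq\osc_h^{L^2}u_t+2\osc_h^{H^1}u+Ch^\kappa$. With \eqref{step2}, this gives
\begin{equation}\label{step3}
2\ddt P_h+O_h\leq c(T_h+R_h)+Ch^\kappa\nu_h .
\end{equation}

We add $\gamma$ times \eqref{step3} to \eqref{step1}. For $\gamma$ small,
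$$\ddt(O_h+2\gamma P_h)+\gamma(O_h+2\gamma P_h)+T_h\leq c_1R_h+Ch^\kappa\nu_h ,$$
and integration in time proves the lemma.
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition \ref{key}]
Fix $t$, and set
$$\mathbf X(h)=\int_0^t\e^{-\gamma(t-s)}X_h(s)\dd s,\qquad\mathbf R(h)=\int_0^t\e^{-\gamma(t-s)}R_h(s)\dd s .$$
Let $\zeta(h)=h^\kappa+\e^{-\gamma t}\eta(h)$, with $\kappa$ from Lemma \ref{supply}. By \eqref{crude} and \eqref{uniform}, $\mathbf X(h)\leq C$. Lemma \ref{supply} yields
\begin{equation}\label{hole}
O_h(t)\leq c_1\mathbf X(h)+C\zeta(h),\qquad\mathbf X(h)\leq(1+c_0c_1)\mathbf R(h)+C\zeta(h).
\end{equation}
By \eqref{crude}, $\int_0^{h/2}X_{h/2}\leq c\,\eta(h)$. A change of variable then shows that
$$\int_0^t\e^{-\gamma(t-s)}X_{h/2}(s+\tfrac h2)\dd s\geq\e^{-\gamma h/2}\mathbf X(\tfrac h2)-c\,\e^{-\gamma t}\eta(h)\geq\mathbf X(\tfrac h2)-C\zeta(h).$$
We integrate Lemma \ref{halving} against the same weight and use \eqref{hole}:
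$$\mathbf X(\tfrac h2)\leq\mathbf X(h)-\tfrac1{32}\mathbf R(h)+C\zeta(h)\leq\vartheta\,\mathbf X(h)+C\zeta(h),$$
where $\vartheta=1-\frac1{32(1+c_0c_1)}<1$.

Choose $\beta_0\in(0,\kappa]$ with $2^{\beta_0}\vartheta<1$, and let $\chi(h)=h^{\beta_0}+K\e^{-\gamma t}h^\beta$. Then $\zeta\leq\chi$ and $\chi(h)\leq2^{\beta_0}\chi(h/2)$. Hence the ratio $\xi=\mathbf X/\chi$ satisfies
$$\xi(h/2)\leq2^{\beta_0}\vartheta\,\xi(h)+C,\qquad 0<h\leq1 .$$
Since $\xi\leq C$ on $(\frac12,1]$, it is bounded on $(0,1]$, uniformly in $t$, $K$ and $\beta$. The first inequality in \eqref{hole} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:fd}}
We apply Proposition \ref{abstract} on the absorbing set $\B$, with $\rho$ the distance of $\E$.

The sets $\B$ and $\RR$ are positively invariant. They are $d$-compact by \eqref{dequiv}, \eqref{lipschitz}, the compact embedding $\E\Subset\E^{-1}$, and the weak lower semicontinuity of norms. Condition (i) follows from \eqref{lipschitz} and the boundedness of $U_t$ in $\E^{-1}$. Condition (iii) is Theorem \ref{thm:reg}. Condition (iv) follows from \eqref{dequiv} and interpolation between $\E^{-1}$ and $\E^\delta$. It remains to check (ii), which we do through a quasi-stability estimate in the sense of \cite{CL}.

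\subsection{The squeezing estimate}
Take two solutions starting at $z,\tilde z\in\B$, with the notation of \eqref{diffsys}. Since $\alpha<q$, \eqref{fdiff} gives $\|f(u)-f(\tilde u)\|_{L^1}\leq CQ^{1/2}$. Also $\|w\|^2\leq cQ$, and $A^{-1}$ maps $L^2$ into $L^\infty$ and $L^1$ into $L^2$. Therefore
\begin{equation}\label{psit}
\|\psi_t\|^2+|\la f(u)-f(\tilde u),A^{-1}w\ra|\leq CQ .
\end{equation}
Using \eqref{weighted} and $r\leq\alpha$, we deduce
\begin{align*}
-\ddt\la w,\psi\ra+\|\psi\|_1^2&=\la\ell w,\psi\ra+\|w\|^2+\la f(u)-f(\tilde u),A^{-1}w\ra\\
&\leq CQ+C(\Lambda+\tilde\Lambda)\|\psi\|_{L^m}^2 .
\end{align*}
For $\eps>0$ small, $y=d^2-\eps\la w,\psi\ra$ is equivalent to $d^2$. By \eqref{diffineq}, there is $\gamma_2>0$ with
$$y'+2\gamma_2y\leq C(\Lambda+\tilde\Lambda)\|\psi\|_{L^m}^2 .$$
By \eqref{uniform}, we can fix $T$, independent of $z$ and $\tilde z$, such that
\begin{equation}\label{squeeze}
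d(S(T)z,S(T)\tilde z)\leq\tfrac14d(z,\tilde z)+C_*\|\psi\|_{C([0,T];L^m)} .
\end{equation}

\subsection{Verification of (ii)}
Let $\mathcal Z=L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$. Since $m<6$, this space is compactly embedded in $C([0,T];L^m)$. Define $\mathcal Kz=A^{-1}Y|_{[0,T]}$, so that $\psi=\mathcal Kz-\mathcal K\tilde z$. By \eqref{lipschitz}, \eqref{diffineq} and \eqref{psit},
$$\|\mathcal Kz-\mathcal K\tilde z\|_{\mathcal Z}\leq Cd(z,\tilde z).$$
If $X\subset\B$ has $d$-diameter $D$, then $\mathcal KX$ lies in a ball of $\mathcal Z$ of radius $CD$. This ball can be split into $N$ pieces of diameter at most $D/(4C_*)$ in $C([0,T];L^m)$. By translation and scaling, $N$ does not depend on $X$. By \eqref{squeeze}, $S(T)$ maps each corresponding piece of $X$ to a set of $d$-diameter at most $D/2$.

This is (ii). Since $\B$ absorbs the bounded subsets of $\HH$, Theorem \ref{thm:fd} follows. \qed

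\end{document}
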